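\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Or}{{\rm O}}
\newcommand{\Un}{{\rm U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{restateA}{Lemma \ref{lem:stretch}}
\newtheorem*{restateB}{Lemma \ref{lem:lagr}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Positive Fundamental Group of $\Sp(2n)$:\\
A Counterexample and a Short Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the positive loops in $\Sp(2n)$ up to homotopy through positive
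loops. There is exactly one class of each Maslov index greater than $n$.
Contrary to earlier claims, index $n$ contains infinitely many classes when
$n=2$, and two classes when $n\ge 3$.
\end{abstract}

\section{Introduction}

Every smooth path in the real symplectic group $\Sp(2n)$ solves an equation
$$A'(t)=JP_tA(t),$$
in which $J$ is the standard complex structure and $P_t$ is symmetric. The path
is called positive when each $P_t$ is positive definite. For instance,
$e^{Jt}$, $0\le t\le 2\pi$, is a positive loop. Its class in
$\pi_1(\Sp(2n))=\Z$, which we call its (Maslov) index, is $n$.

Krein's stability theory describes how the eigenvalues of a positive path move
on the unit circle; see \cite{E}. With applications to Hofer geometry in view,
Lalonde and McDuff \cite{LM} followed the eigenvalues off the circle. They
introduced the semigroup $\pi_{1,pos}(\Sp(2n))$ of positive loops based at $I$,
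taken up to homotopy through such loops, and asked whether
$$\pi_{1,pos}(\Sp(2n))\longrightarrow\pi_1(\Sp(2n))$$
is injective. Slimowitz \cite[Theorems 3.3 and 4.1]{S} states that it is, with
image $\{n,n+1,\dots\}$, for $n=1$ and $n=2$. Wang and Zhou
\cite[Theorem A]{WZ} point out gaps in her argument for $n=2$, and state the
same result for all $n$.

Our aim was a simpler proof of this theorem. However, \emph{the theorem is false
as stated for $\Sp(4)$, and for every $n\ge2$}. Theorem \ref{thm:example} gives
an explicit counterexample in $\Sp(4)$, a product of two plane rotations. We
therefore prove a corrected version, Theorem \ref{thm:main}, in all dimensions.
The statement for $\Sp(2)$ is true, the image is the one claimed, and homotopic
positive loops of index greater than $n$ are positively homotopic. In index $n$
there are infinitely many classes if $n=2$, and exactly two if $n\ge3$.

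The arguments of \cite{S} and \cite{WZ} follow a generic loop through the strata
of the space of conjugacy classes, and treat each kind of collision of
eigenvalues separately. We use neither strata nor normal forms of collisions.
We apply a M\"obius transformation to the spectrum, which brings the loop into a
position where it passes through a hyperbolic matrix. For such loops a shear
shows that positivity matters only on one Lagrangian subspace. What remains is
a loop of Lagrangians, which is easy to straighten, and a framing of it, which
accounts for the extra classes.

The principle that, up to conjugation, positivity restricts only the eigenvalues
on the unit circle comes from \cite{LM}; see also \cite[Proposition D]{WZ}.
Proposition \ref{prop:conj} is a version of it which needs no genericity. Its
pointwise step is a case of the Kalman--Yakubovich--Popov lemma, proved by
separation as in \cite{R}. The device of moving the planes in a product of
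rotations appears in \cite[Lemma 4.7]{S}. No result of \cite{LM,S,WZ} is assumed.
Beyond textbook material, we quote only the crossing formula for the Maslov
index and Rellich's theorem on analytic families of matrices.

\section{Properties of Positive Paths and a Conjugation Lemma}

Identify $(x,y)\in\R^{2n}$ with $x+iy\in\C^n$, so that $J=i$ and
$\Or(n)\subset\Un(n)\subset\Sp(2n)$. Put $\omega(v,w)=\langle Jv,w\rangle$.
To a path $A$ we attach the quadratic forms
$$q^A_t(v)=\omega(A(t)v,A'(t)v)=\langle P_tA(t)v,A(t)v\rangle .$$
Thus $A$ is positive exactly when $q^A$ is positive definite. Solving a linear
differential equation shows that every smooth path of quadratic forms equals
$q^X$ for a unique path $X$ starting at $I$. The product rule gives
\begin{equation}\label{eq:product}
q^{AB}=q^A\circ B+q^B,\qquad
q^{XAX^{-1}}\circ X=q^A+q^X\circ A-q^X .
\end{equation}

All loops are based at $I$. A {\bf positive homotopy} is a continuous homotopy
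through positive loops. Reparametrization preserves the positive homotopy
class, so we use whichever time interval is convenient. Conjugation by a
constant matrix also preserves it, since $\Sp(2n)$ is connected.

We allow a positive path to have finitely many corners, at which both one-sided
derivatives are positive. The results are the same if one insists on smooth
loops and smooth homotopies. Indeed, our invariants require only continuous
homotopies. In the homotopies that we construct, the forms $q_t$ stay in a
compact set of positive definite forms. The positive cone is open and convex, so
positivity survives if we extend periodically in $t$, mollify, retract to
$\Sp(2n)$, and translate on the right to restore the base point.

The following is the crossing formula for the Maslov index \cite{RS}, applied to
the graph of $A$ and the diagonal. The crossing form is the restriction of
$q^A_t$ to $\ker(A(t)-I)$, so every crossing counts positively.

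\begin{lemma}\label{lem:count}
A positive loop $A:[0,T]\to\Sp(2n)$ of index $k$ satisfies
$$\sum_{0\le t<T}\dim\ker(A(t)-I)=2k .$$
Hence $k\ge n$, with equality exactly when $A(t)-I$ is invertible for $0<t<T$.
\end{lemma}

A matrix is {\bf hyperbolic} if it has no eigenvalue on the unit circle. We need
two consequences of the classical monotonicity of the Cayley transform.

\begin{lemma}\label{lem:cayley}
Let $A$ be a positive path.
\begin{description}
\item[(i)] If $1$ is never an eigenvalue of $A(t)$, then the times at which
$A(t)$ is hyperbolic form an interval, possibly empty.
\item[(ii)] Suppose that $A(t_0)=I$, and that $-1$ is not an eigenvalue at any
time from $t_0$ to $t$. Then the form $\omega(v,A(t)v)$ is positive definite if
$t>t_0$, and negative definite if $t<t_0$.
\end{description}
\end{lemma}

\begin{proof}
Where $A-I$ is invertible, put $M=-J(A+I)(A-I)^{-1}$. This matrix is symmetric,
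and $M'=2J(A-I)^{-1}A'(A-I)^{-1}$. For $u=(A-I)v$ one finds
$$\langle Mu,u\rangle=-2\omega(v,Av),\qquad \langle M'u,u\rangle=2q^A(v).$$
So $M$ is strictly increasing. Applied to $-A$, for which $M(t_0)=0$, this
proves (ii).

For (i), note that $e^{i\theta}\ne1$ is an eigenvalue of $A$ exactly when the
Hermitian matrix $M-i\cot(\theta/2)J$ is singular. Hence $A$ is hyperbolic
exactly when $M+i\mu J$ is invertible for all real $\mu$. In that case each of
these matrices has $n$ positive and $n$ negative eigenvalues, as $iJ$ does. Their
ordered eigenvalues increase with $t$, so none can vanish between two hyperbolic
times.
\end{proof}

Extend $\omega$ bilinearly to the complexification $\C^{2n}$, and extend $q^A$
to the Hermitian form $q^A(v)=\omega(\overline{Av},A'v)$.

\begin{definition}
A smooth path $A$ is {\bf weakly positive} if $q^A_t(v)>0$ for every eigenvector
$v\in\C^{2n}$ of $A(t)$ whose eigenvalue has modulus $1$.
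\end{definition}

\begin{prop}\label{prop:conj}
Let $A_s(t)$, $s,t\in[0,1]$, be a smooth family of weakly positive paths, with
$A_0$ positive. Then there is a smooth family $X_s(t)\in\Sp(2n)$, with
$X_0(t)=X_s(0)=I$, such that every path $X_sA_sX_s^{-1}$ is positive.
\end{prop}

\begin{proof}
By \eqref{eq:product}, we need quadratic forms $r_{s,t}$, smooth in $(s,t)$ and
zero for $s=0$, such that
$$q+r\circ A-r>0,\qquad\text{where } A=A_s(t),\quad q=q^{A_s}_t .$$
This condition is convex in $r$ and open in $(s,t)$, and $r=0$ satisfies it near
$s=0$. By a partition of unity, it suffices to solve it at a single point.

Suppose that there is no solution, and regard forms as symmetric matrices.
Separate the affine space $\{q+A^TrA-r\}$ from the open cone of positive definite
matrices. This gives a nonzero matrix $Y\ge0$ with $AYA^T=Y$ and $\tr(Yq)\le0$.
Write $Y=VV^T$ with $V$ injective. Then $AV=VO$ for an orthogonal matrix $O$. Let
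$u_i$ be a unitary basis of eigenvectors of $O$. The $Vu_i$ are eigenvectors of
$A$ with eigenvalues of modulus $1$, so
$\tr(Yq)=\sum q(Vu_i)>0$. This is a contradiction.
\end{proof}

\section{Positive Loops of Minimal Index}

Let $n\ge2$, and let $A:[0,T]\to\Sp(2n)$ be a positive loop of index $n$. By
Lemma \ref{lem:count}, the matrix
$$F_A(t)=(A(t)-I)J^{-1}$$
is invertible for $0<t<T$. It satisfies
$\langle F_A(t)Jv,Jv\rangle=\omega(v,A(t)v)$. Let ${\cal P}\subset\GL^+(2n,\R)$
be the convex set of matrices whose symmetric part is positive definite. By
Lemma \ref{lem:cayley}(ii), there is a $\delta>0$ such that $F_A$ lies in
${\cal P}$ on $(0,\delta]$ and in $-{\cal P}$ on $[T-\delta,T)$.

Since $\pi_1(\GL^+(2n,\R))=\Z/2$, the paths in $\GL^+(2n,\R)$ from ${\cal P}$ to
$-{\cal P}$ fall into two homotopy classes. We call the class of $F_A$ the
{\bf spin class} of $A$. It is invariant under positive homotopy, because all the
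loops in such a homotopy have index $n$, and by compactness one $\delta$ serves
for all of them.

\begin{theorem}\label{thm:example}
For each $n\ge2$ there is a smooth positive loop in $\Sp(2n)$ which is homotopic
to $e^{Jt}$, $0\le t\le2\pi$, but is not homotopic to it through positive loops.
\end{theorem}

\begin{proof}
First let $n=2$. In this proof only, order the coordinates as $x_1,y_1,x_2,y_2$.
Then $J=\diag(j,j)$, where
$j=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Define
$4\times2$ matrices $E_1,E_2$ by
$$\Phi=(E_1\,|\,E_2)=
\left(\begin{array}{rr|rr}1&0&1&0\\0&1&0&2\\0&0&1&0\\0&0&0&-1\end{array}\right).$$
Both satisfy $E_i^TJE_i=j$. Put
$$\rho_i(t)=I+2\sin(t/2)\,E_i\,e^{jt/2}E_i^TJ,\qquad A(t)=\rho_1(t)\rho_2(t).$$
We have $\rho_i(t)E_i=E_ie^{jt}$. So $\rho_i$ turns the symplectic plane
${\rm im}\,E_i$ once, and fixes its symplectic complement $\ker E_i^TJ$. It is a
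symplectic loop of index $1$, with $q^{\rho_i}(v)=|E_i^TJv|^2$. Hence $A$ has
index $2$ and is homotopic to $e^{Jt}$. By \eqref{eq:product},
$$q^A(v)=|E_1^TJ\rho_2v|^2+|E_2^TJv|^2 .$$
If this vanishes, then $\rho_2v=v$ and $\Phi^TJv=0$, so $v=0$. Thus $A$ is
positive.

From $A(t)-I=\rho_1(t)\,(\rho_2(t)-\rho_1(-t))$ we obtain
$$\frac{F_A(t)}{2\sin(t/2)}
=\diag(e^{jt},I)\;\Phi\,\diag(e^{-jt/2},e^{jt/2})\,\Phi^T .$$
For any invertible $\Phi$, the right side is a path of invertible matrices from
$\Phi\Phi^T\in{\cal P}$ to $-\Phi\Phi^T$. We may therefore deform $\Phi$ linearly
to $\diag(1,1,1,-1)$. This shows that the spin class of $A$ is represented by
$\diag(e^{jt/2},e^{-jt/2})$. The spin class of $e^{Jt}$ is represented by
$\diag(e^{jt/2},e^{jt/2})$. These paths differ by the loop $\diag(I,e^{jt})$,
which generates $\pi_1(\GL^+(4,\R))$. So the spin classes are different.

For $n>2$, add $n-2$ diagonal blocks $e^{jt}$ to $A$. The two representatives
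still differ by one full turn in one plane.
\end{proof}

In $\Sp(4)$ there is a second invariant. Let $A$ be a positive loop of index
$2$, and let $K$ be the set of $t\in(0,T)$ at which $A(t)$ has a positive real
eigenvalue. There are no real eigenvalues while $\omega(v,A(t)v)$ is definite,
so $K$ is a compact subset of $[\delta,T-\delta]$. If $K$ is empty, we put
$w(A)=0$.

If $t\in K$, write the eigenvalues as $\lambda^{\pm1},\mu^{\pm1}$ with
$\lambda>0$. Then
$$0<\det F_A(t)=(2-\lambda-\lambda^{-1})(2-\mu-\mu^{-1}),$$
so both factors are negative and $A(t)$ is hyperbolic. By Lemma
\ref{lem:cayley}(i), $K$ lies in the interior of an interval $[t_1,t_2]$ of
hyperbolic times. On this interval, choose a continuous basis of the stable plane
of $A(t)$, that is, the invariant plane belonging to the eigenvalues inside the
unit circle. Let $g_t$ be the matrix of $A(t)$ on this plane.

The endpoints $g_{t_1},g_{t_2}$ lie in the set ${\cal N}\subset\GL^+(2,\R)$ of
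matrices with no eigenvalue in $[0,\infty)$. This set is invariant under
conjugation and star-shaped about $-I$. Closing up the path $g_t$ inside
${\cal N}$ gives an element of $\pi_1(\GL^+(2,\R))=\Z$. Its absolute value is the
{\bf winding number} $w(A)$.

\begin{lemma}\label{lem:winding}
The number $w(A)$ is well defined and invariant under positive homotopy.
\end{lemma}

\begin{proof}
Enlarging $[t_1,t_2]$ only adds pieces lying in ${\cal N}$. A change of basis can
be deformed to a constant one, which affects at most the sign.

In a positive homotopy $A_s$, the set $\{(s,t):t\in K_s\}$ is compact. So if
$K_{s_0}$ is empty, then $K_s$ is empty for $s$ near $s_0$. Otherwise, an interval
chosen for $s_0$ also serves for all nearby $s$, and it gives the value $0$
whenever $K_s$ is empty. Since the stable plane varies continuously, $w(A_s)$ is
locally constant.
\end{proof}

\section{The Positive Fundamental Group of $\Sp(2n)$}

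The index and the two invariants of Section 3 give a complete classification.

\begin{theorem}\label{thm:main}
Positive loops of index $k$ in $\Sp(2n)$ exist exactly when $k\ge n$.
\begin{description}
\item[(i)] If $k>n$, or if $n=1$, any two of them are positively homotopic.
\item[(ii)] If $k=n\ge3$, they form two positive homotopy classes, distinguished
by the spin class.
\item[(iii)] If $k=n=2$, the winding number is a bijection from their positive
homotopy classes to $\{0,1,2,\dots\}$.
\end{description}
\end{theorem}

The proof has three steps. We give every loop a standard beginning, we relax the
positivity condition on the rest of the loop, and we straighten the rest. Two
lemmas used on the way are proved in Section 5.

Let $p$ denote a diagonal $n\times n$ matrix with diagonal entries in $(0,1)$.
Put $D_p=\diag(p,p^{-1})$ and $J_p=D_p^{-1}J$, so that $J_p^2=-I$. Let
$\gamma_p$ be the positive path made of the two quarter turns
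$$e^{J_p\theta}\quad(0\le\theta\le\pi/2),\qquad\text{then}\qquad
e^{J\theta}J_p\quad(0\le\theta\le\pi/2).$$
It runs from $I$ to the hyperbolic matrix $JJ_p=-D_p$. We parametrize it by
$[-1,0]$, and write $*$ for concatenation.

\begin{lemma}\label{lem:stretch}
Let $B:[0,1]\to\Sp(2n)$ be a smooth positive path from $e^{J\eps}$ to
$e^{-J\eps}$, where $0<\eps<\pi/2$. There is a smooth family of weakly positive
paths $B_s$, $s\in[0,1]$, from $e^{J\theta_s}$ to $e^{-J\theta_s}$, such that
$B_0=B$ and $\theta_s$ increases from $\eps$ to $\pi/2$.
\end{lemma}

This is proved in Section 5. It provides the standard beginning.

\begin{lemma}\label{lem:begin}
Every positive loop is positively homotopic to a loop $\gamma_p*B$, where $B$ is
a smooth positive path from $-D_p$ to $I$.
\end{lemma}

\begin{proof}
We may assume that the loop $A:[0,1]\to\Sp(2n)$ is smooth. For small $\eps>0$,
the path $B_0(t)=A(t)e^{J\eps(1-2t)}$ is positive. Apply Lemma \ref{lem:stretch}
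to it, and then Proposition \ref{prop:conj}. For each $s$, the three paths
$$e^{J\theta}\ \ (0\le\theta\le\theta_s),\qquad X_sB_sX_s^{-1},\qquad
X_s(1)e^{J\theta}X_s(1)^{-1}\ \ (-\theta_s\le\theta\le0)$$
join to form a positive loop. For $s=0$ this loop is positively homotopic to $A$,
as one sees by letting $\eps$ shrink to $0$.

Now take $s=1$ and put $X=X_1(1)$. The last piece is a quarter turn generated by
$XJX^{-1}=XX^TJ$. After a $C^1$-small change of the path $X_1$ fixing $X_1(0)$,
we may assume that $1$ is not an eigenvalue of $XX^T$. This positive definite
symplectic matrix is then conjugate under $\Un(n)$ to some $D_p^{-1}$. Conjugate
the whole loop accordingly. The resulting loop $C$ begins with $e^{J\theta}$,
$0\le\theta\le\pi/2$, and ends with $e^{J_p\theta}$, $-\pi/2\le\theta\le0$.

Extend $C$ periodically. The loops $t\mapsto C(t+\tau)C(\tau)^{-1}$ are all
positive. Move $\tau$ back from $0$ to the start of the last quarter turn, where
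$C(\tau)=J_p^{-1}$. The loop now has the required form.
\end{proof}

For the second step, let $L_0=\{y=0\}=\R^n$, and let $Q\subset\Sp(2n)$ be the
stabilizer of $L_0$. This group consists of the block upper triangular symplectic
matrices, and it deformation retracts to $\Or(n)$.

\begin{definition}
A smooth path $B:[0,1]\to\Sp(2n)$ is {\bf admissible} if its endpoints lie in $Q$
and $q^B$ is positive definite on $L_0$. An {\bf admissible pair} $(p,B)$
consists of a matrix $p$ as above and an admissible path $B$ from $-D_p$ to $I$.
Deformations of these objects are to be continuous in the $C^1$ topology.
\end{definition}

If $b$ is a path in $Q$, then $q^b$ vanishes on $L_0$. By \eqref{eq:product},
right multiplication by $b$ therefore preserves admissible paths.

For a symmetric matrix $\Sigma$, write
$N(\Sigma)=\left(\begin{smallmatrix}I&\Sigma\\0&I\end{smallmatrix}\right)$.
Given an admissible pair and a number $c\ge0$, put $\Sigma=c\,(p^{-2}-I)^{-1}$ and
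$$\Gamma_c(p,B)=\Big(N(\Sigma)\,\gamma_p\,N(\Sigma)^{-1}\Big)*
\Big(B(t)\,N\big(c(1-t)I\big)\Big).$$
The two pieces fit together to form a loop, because
$$N(\Sigma)D_pN(\Sigma)^{-1}=D_pN(p^{-1}\Sigma p^{-1}-\Sigma)=D_pN(cI).$$

\begin{lemma}\label{lem:shear}
The loop $\Gamma_c(p,B)$ is positive for all large $c$. Its positive homotopy
class $[p,B]$ does not change when the admissible pair is deformed. Every
positive homotopy class is of the form $[p,B]$.
\end{lemma}

\begin{proof}
The first piece is a constant conjugate of a positive path. By
\eqref{eq:product}, the form of the second piece takes at $v$ the value
$$q^B_t(x,y)+c|y|^2,\qquad\text{where }(x,y)=N\big(c(1-t)I\big)v .$$
Since $q^B$ is positive definite on $\{y=0\}$, this is positive definite for
large $c$, uniformly over any compact family of pairs. This proves the first two
claims. If $B$ is itself positive, then the loop is positive for every $c\ge0$,
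and $\Gamma_0(p,B)=\gamma_p*B$. So the last claim follows from Lemma
\ref{lem:begin}.
\end{proof}

For the third step, given a line $\ell\subset\R^n$, let $S_\ell(t)\in\Un(n)$ act
as $e^{i\pi t}$ on $\C\ell$ and as the identity on its orthogonal complement.
Then $q^{S_\ell}\ge0$, and $S_\ell(1)\in\Or(n)$ is a reflection. With $\ell_0$
the first coordinate axis, put
$$U_m(t)=e^{i\pi t}S_{\ell_0}(t)^m,\qquad 0\le t\le1 .$$

\begin{lemma}\label{lem:lagr}
Every admissible path can be deformed, through admissible paths with the same
endpoints, to a path $U_mb$, where $m\ge0$ and $b$ is a path in $Q$.
\end{lemma}

This is also proved in Section 5.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:count} gives $k\ge n$. Every such $k$ is the index of a positive
loop of diagonal unitary matrices.

Consider a class $[p,B]$ of index $k$. Join $p$ linearly to $\frac12I$ by
matrices $p_s$, and replace $B(t)$ by $B(t)(D_p^{-1}D_{p_s})^{1-t}$. We may thus
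assume that $p=\frac12I$, and we write $D$ for $D_p$. By Lemma \ref{lem:lagr}, we
may also assume that $B=U_mb$.

A loop of index $k$ carries $L_0$ around a loop of Lagrangians of Maslov index
$2k$. Here $\gamma_p$ contributes $n$, since it turns each coordinate axis
through the angle $\pi$, and $B$ contributes $n+m$. So
$$m=2(k-n).$$
In particular $U_m(1)=-I$, and $-D^{t-1}b(t)$ is a loop in $Q$ based at $I$.
Retract it to a loop $R$ in $\SO(n)$. We conclude that every class of index $k$
equals $[\frac12I,B_R]$, where
$$B_R(t)=-U_m(t)\,D^{1-t}R(t).$$
This class depends only on the class of $R$ in $\pi_1(\SO(n))$.

(i) If $n=1$, this group is trivial. Suppose that $n\ge2$ and $k>n$, so that
$m>0$. Let $\ell_s$ be the line at angle $\pi s$ in the plane of the first two
coordinates of $\R^n$, and put $r_s=S_{\ell_s}(1)$. Then $G(t)=r_tr_0$ rotates
that plane through $2\pi t$, so $G$ generates $\pi_1(\SO(n))$. For $0\le s\le1$,
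consider the path
$$t\longmapsto -U_{m-1}(t)\,S_{\ell_s}(t)\;D^{1-t}\,r_{st}\,r_0\,R(t).$$
It is a positive path times a path in $Q$, and it runs from $-D$ to $I$. Hence it
is admissible. It equals $B_R$ for $s=0$. Since $\ell_1=\ell_0$, it equals
$B_{GR}$ for $s=1$. So all loops $R$ give the same class.

(ii) Here $\pi_1(\SO(n))=\Z/2$, so there are at most two classes. The proof of
Theorem \ref{thm:example} shows that both spin classes occur.

(iii) Here $m=0$, and only the degree $d\in\Z$ of the loop $R$ in $\SO(2)$
matters. Regard $\R^4$ as $\R^2\otimes\R^2$, with $\Sp(2)$ acting on the first
factor and $\Or(2)$ on the second. Extend $R$ by $I$ on $[-1,0]$. Then
$$\Gamma_c(\tfrac12I,B_R)=\beta\otimes R,$$
where $\beta$ is the loop given by the same construction for $n=k=1$. Conjugation
by a reflection in $\Or(2)\subset\Sp(4)$ changes $d$ to $-d$. So the class depends
only on $|d|$. By Lemma \ref{lem:winding}, it remains to show that
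$w(\beta\otimes R)=|d|$.

For $0\le t\le1$ and $u=2^{t-1}$, we have
$$\tr\beta(t)=-(u+u^{-1})\cos\pi t-c(1-t)\,u\sin\pi t .$$
This is less than $-2$ on an interval $[0,\eta]$ which does not depend on $c$.
Choose $R$ equal to $I$ outside $(0,\eta)$, and then take $c$ large. By Lemma
\ref{lem:count}, $\tr\beta\ne2$ on $(-1,1)$. So $\tr\beta<2$ there, and $\beta$
has no positive eigenvalue. The set $K$ for $\beta\otimes R$ therefore lies in
$(0,\eta)$. On $[0,\eta]$, the matrix $\beta\otimes R$ is hyperbolic. It acts on
its stable plane as $\lambda(t)R(t)$, where $\lambda(t)\in(-1,0)$ is the stable
eigenvalue of $\beta(t)$. Hence $w=|d|$.
\end{proof}

\begin{remark}
The winding number identifies a step of \cite{S} which fails. In the proof of
Lemma 4.2 there, excursions of a complex quadruple of eigenvalues onto the real
axis are removed in the space of conjugacy classes, and the homotopy is later
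lifted to $\Sp(4)$. If $w(A)\ne0$, no positive homotopy of $A$ removes all the
excursions onto the positive real axis.

The definition of $w$ and Lemma \ref{lem:winding} also apply to positive paths
which start at $I$, never meet the eigenvalue $1$ again, and end at a
diagonalizable matrix with spectrum on the unit circle. Stopping the loops above
just before they close shows that, in $\Sp(4)$, the space of such paths is
disconnected. So \cite[Theorem 1.2(iii)]{LM} needs correction as well.
\end{remark}

\section{Technical Proofs}

Two lemmas from Section 4 remain. We recall each statement before proving it.

\begin{restateA}
Let $B:[0,1]\to\Sp(2n)$ be a smooth positive path from $e^{J\eps}$ to
$e^{-J\eps}$, where $0<\eps<\pi/2$. There is a smooth family of weakly positive
paths $B_s$, $s\in[0,1]$, from $e^{J\theta_s}$ to $e^{-J\theta_s}$, such that
$B_0=B$ and $\theta_s$ increases from $\eps$ to $\pi/2$.
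\end{restateA}

\begin{proof}
For $0\le b<1$, let
$$f_b(z)=\frac{z-b}{1-bz}.$$
This M\"obius transformation preserves the unit circle, and commutes with
$z\mapsto\bar z$ and $z\mapsto1/z$. It sends $e^{i\eps}$ to $e^{i\theta}$, where
$\tan\frac\theta2=\frac{1+b}{1-b}\tan\frac\eps2$. Choose $a\in(0,1)$ with
$f_a(e^{i\eps})=i$. We would like to take $B_s=f_{sa}(B)$, but an eigenvalue of
$B(t)$ might meet the zero or the pole. So we cut the transformation off away
from the circle.

Fix radii $a<r_0<\dots<r_n<1$. Let $\Omega_i$ be the open set of times at which
$B(t)$ has no eigenvalue of modulus $r_i$, and hence none of modulus $1/r_i$. At
most $n$ eigenvalues lie inside the unit circle, so the $\Omega_i$ cover $[0,1]$.
Take a smooth partition of unity $\chi_i$ subordinate to this cover, and put
$$\kappa(t,z)=\sum_{i\,:\ r_i<|z|<1/r_i}\chi_i(t),\qquad
\phi_{s,t}(z)=f_{sa\kappa(t,z)}(z).$$
For $t$ near any $t_0$, the function $\kappa$ is smooth in $t$ and locally
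constant in $z$ on a fixed neighborhood of the spectrum of $B(t_0)$. It vanishes
unless $a<|z|<1/a$. So $\phi_{s,t}$ is holomorphic and nonzero on that
neighborhood, and
$$B_s(t)=\phi_{s,t}(B(t))=\frac1{2\pi i}\oint\phi_{s,t}(z)\,(z-B(t))^{-1}\,dz$$
is smooth in $(s,t)$. This matrix is real because
$\phi(\bar z)=\overline{\phi(z)}$, and symplectic because $\phi(1/z)=1/\phi(z)$.
Clearly $B_0=B$. Near the unit circle, $\phi_{s,t}$ equals $f=f_{sa}$ for all $t$.
So the endpoints are as required, with $e^{i\theta_s}=f(e^{i\eps})$.

To check weak positivity, let $v$ be an eigenvector of $B_s(t)$ whose eigenvalue
has modulus $1$. We have $|\phi_{s,t}(z)|=1$ only when $|z|=1$, and $f$ is
invertible. It follows that $B(t)v=\lambda v$ for some $\lambda$ with
$|\lambda|=1$. The linear functional $\xi=\omega(\bar v,\cdot)$ then satisfies
$\xi\circ B(t)=\lambda\xi$. Differentiating the integral in $t$ gives
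$$\xi(B_s'v)=\frac1{2\pi i}\oint\left(
\frac{\partial_t\phi_{s,t}(z)}{z-\lambda}\,\xi(v)
+\frac{\phi_{s,t}(z)}{(z-\lambda)^2}\,\xi(B'v)\right)dz
=f'(\lambda)\,\xi(B'v).$$
Since $q^B(v)=\xi(B'v)/\lambda$ and $q^{B_s}(v)=\xi(B_s'v)/f(\lambda)$, we obtain
\[
q^{B_s}(v)=\frac{\lambda f'(\lambda)}{f(\lambda)}\,q^B(v)
=\frac{1-(sa)^2}{|\lambda-sa|^2}\,q^B(v)>0 .\qedhere
\]
\end{proof}

The last proof uses Rellich's theorem \cite[Chapter II, Theorem 1.10]{K}: for a
real analytic family of normal matrices depending on one real parameter, the
eigenvalues and eigenprojections continue analytically through the points where
eigenvalues coincide.

\begin{restateB}
Every admissible path can be deformed, through admissible paths with the same
endpoints, to a path $U_mb$, where $m\ge0$ and $b$ is a path in $Q$.
\end{restateB}

\begin{proof}
We may discard right factors which are paths in $Q$. We may also let the
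endpoints move in $Q$. Indeed, a deformation $B_s$ with moving endpoints becomes
one with fixed endpoints after right multiplication by
$$B_{s(1-t)}(0)^{-1}B_0(0)\,B_{st}(1)^{-1}B_0(1)\in Q .$$

After a $C^1$-small deformation with fixed endpoints, the given path $B$ is real
analytic. Recall that $UL_0\mapsto UU^T$, for $U\in\Un(n)$ regarded as a complex
$n\times n$ matrix, identifies the Lagrangian subspaces with the symmetric
unitary matrices. Let $W(t)$ correspond to $B(t)L_0$. Then $W$ is analytic, and
$W(0)=W(1)=I$. Its eigenprojections are real, since $\overline W=W^{-1}$.
Rellich's theorem therefore gives
$$W=Oe^{2i\Theta}O^T,\qquad\Theta=\diag(\theta_1,\dots,\theta_n),$$
where $O(t)\in\SO(n)$ and $\theta_j(t)\in\R$ are smooth, $\theta_j(0)=0$, and
$\theta_j(1)=\pi m_j$ with $m_j\in\Z$. Discarding a right factor in $Q$, we may
assume that $B=Oe^{i\Theta}$.

By \eqref{eq:product}, for $x\in L_0$ we have
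$$q^B(x)=q^O(e^{i\Theta}x)+\langle\Theta'x,x\rangle .$$
The form $q^O$ vanishes on complex multiples of real vectors. Taking $x$ to be a
coordinate vector shows that $\theta_j'>0$, and so $m_j\ge1$. Define
$O_s(t)\in\SO(n)$ by $O_s(0)=O(0)$ and $O_s^{-1}O_s'=(1-s)O^{-1}O'$. On $L_0$,
the form of the path $O_se^{i\Theta}$ is
$$(1-s)\,q^B(x)+s\,\langle\Theta'x,x\rangle ,$$
so these paths are admissible. The path $O_1$ is constant, and we move it to $I$
in $\SO(n)$. We then deform $\Theta$ linearly to $\pi t\diag(m_1,\dots,m_n)$.

The resulting path is $e^{i\pi t}$ times a product of $m=\sum(m_j-1)$ factors
$S_\ell(t)$, in which each $\ell$ is a coordinate axis. For any choice of the
lines, such a product is positive by \eqref{eq:product}, and its endpoints lie in
$\Or(n)$. Moving all the lines to $\ell_0$ deforms it to $U_m$.
\end{proof}

\end{document}
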